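# A short proof that the spectral diameter of a Liouville domain detects symplectic cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mailhot proved that the spectral norm of a Liouville domain $D$ is unbounded if and only if $SH^*(D)\neq0$, one direction being due to Benedetti and Kang. We give a short proof of both directions. It uses monotonicity of spectral invariants and one observation about triangular continuation maps. It gives $\sigma\le\operatorname{diam}_\gamma(D)\le2\sigma$, where $\sigma\in(0,\infty]$ is the slope at which the unit of Floer cohomology dies.

## 1. Introduction

Let $(D,\lambda)$ be a Liouville domain. For $H\in C_c^\infty(S^1\times\operatorname{int}D)$, let $c(1,H)$ be the spectral invariant of the unit, constructed by Frauenfelder and Schlenk [FS]. It depends only on the time-one map $\varphi_H$. The spectral norm and diameter are
$$\gamma(\varphi)=c(1,\varphi)+c(1,\varphi^{-1}),\qquad \operatorname{diam}_\gamma(D)=\sup_{\varphi\in\operatorname{Ham}_c(D)}\gamma(\varphi).$$

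**Theorem 1** (Mailhot [Ma, Theorem A1]). *$\operatorname{diam}_\gamma(D)=\infty$ if and only if $SH^*(D)\ne0$.*

### Previous proofs

Monzner, Vichery and Zapolsky [MVZ] treated cotangent bundles. The general proof in [Ma] has three separate parts.

1. If $SH^*(D)\neq0$, then $c(1,H)$ can be made large. The orbits of a special Hamiltonian are sorted into four families. The map to $SH^*(D)$ is then factored through an action window, using a shift and a deformation of the Hamiltonian.
2. One always has $c(1,H)\ge0$. This is proved by adapting the barricades of Ganor and Tanny [GT], which confine Floer trajectories, continuation maps and chain homotopies. (In closed aspherical manifolds, the analogous inequality also follows from the max formula of [HLS].)
3. If $SH^*(D)=0$, then $c(1,\cdot)$ is bounded above. This is quoted from Benedetti and Kang [BK, Theorem 1.3], who build on an idea of Irie [Ir].

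Gong [Go] proved a Lagrangian analogue. Feng and Zhang [FZ] strengthened unboundedness to the existence of infinite-dimensional quasi-flats. Their main argument quotes [Ma] and [BK]. They also give a second route to the lower bound, through symplectic cohomology with supports and the equivalence of several notions of heaviness. These are the only proofs of Theorem 1 that I know.

### What is new

Let $r$ be the radial coordinate of the completion, extended by $0$ on the skeleton. Let $\sigma$ be the slope at which the unit dies (defined in §2), so that $\sigma=\infty$ exactly when $SH^*(D)\neq0$.

**Theorem 2.** *For every Liouville domain $D$ and every $H\in C_c^\infty(S^1\times\operatorname{int}D)$:*

- **(a)** *if $H\le\tau r-A$ on $S^1\times D$ for some $\tau<\sigma$ and $A\in\mathbb R$, then $c(1,H)\ge A$;*
- **(b)** *$c(1,H)\le\sigma$;*
- **(c)** *$c(1,H)\ge0$.*

*Consequently $\sup_Hc(1,H)=\sigma$ and $\sigma\le\operatorname{diam}_\gamma(D)\le2\sigma$.*

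This contains Theorem 1. The contribution is the proof, which makes two simplifications.

- We use the spectral invariant of the unit at every slope. Part 1 then becomes a single application of monotonicity. We never examine the orbits of $H$.
- Parts 2 and 3 become two applications of one lemma, proved in §3 from the energy identity.

The proof needs no barricades, filtered symplectic cohomology, deformation of action windows, Liouville rescaling or triangle inequality. It needs no control on the position of Floer trajectories beyond the maximum principle at infinity. Mailhot's Lemma B is (c), and his Lemma C and Theorem A2 follow in §5.

Several ingredients are borrowed. Spectral invariants at arbitrary slope appear in [Ir]. Comparison with radial Hamiltonians is classical [Vi, BPS, GG], and so is the triangularity of action-filtered chain maps. Inequality (b), and the idea of raising the slope until the unit dies, are due to [Ir, BK].

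## 2. Definitions and standard facts

As in [Ma], we use $\mathbb Z_2$ coefficients, and *orbit* means contractible 1-periodic orbit. We need no grading on Floer complexes and no nondegeneracy of the Reeb flow.

Let $\hat D$ be the completion and $\psi^s$ its Liouville flow. Put $r(\psi^s(x))=e^s$ for $x\in\partial D$ and $s\in\mathbb R$, and put $r=0$ on the skeleton $\operatorname{Sk}(D)$. Then $r$ is continuous and proper, it is smooth where positive, and $D=\{r\le1\}$. The set $\mathcal S$ of periods of closed Reeb orbits on $\partial D$ is closed and nowhere dense, and $T_0=\inf\mathcal S\in(0,\infty]$.

Our conventions are
$$\iota_{X_F}d\lambda=-dF,\qquad \mathcal A_F(x)=\int x^*\lambda-\int_0^1F(t,x(t))\,dt .$$
Radial functions $k(r)$ will be constant near $r=0$. Their Hamiltonian vector field is $k'(r)$ times the Reeb field. So each orbit lies in a level set of $r$ where $|k'(r)|\in\mathcal S\cup\{0\}$, and its action is
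$$rk'(r)-k(r).\tag{1}$$

A Hamiltonian $F:S^1\times\hat D\to\mathbb R$ is *admissible of slope* $\tau\in(0,\infty)\setminus\mathcal S$ if $F=\tau r+\text{const}$ outside a compact set. A generic small perturbation, supported in a fixed large compact set, makes its orbits nondegenerate. As the perturbation tends to $0$, its orbits subconverge to orbits of $F$ by Arzelà–Ascoli, and their actions converge too.

### Floer cohomology

We use four foundational facts; see [Vi, Se, Ri], and [Sa] for the analysis. In them, $F$ and $K$ are admissible and nondegenerate.

**(F1) The complex.** The Floer complex $CF(F)$ is spanned by the finitely many orbits of $F$. Its differential lowers action, so the orbits of action $<a$ span a subcomplex $CF^{<a}(F)$.

**(F2) Continuation.** Suppose $\operatorname{slope}F\le\operatorname{slope}K$. Let $F_s=K+\beta(s)(F-K)$, where $\beta$ is a nondecreasing cutoff from $0$ to $1$. Choose $J=J_t$ of contact type at infinity and regular for both $F$ and $K$. Consider solutions of
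$$\partial_su+J(\partial_tu-X_{F_s})=0$$
with input an orbit $x$ of $F$ at $s=+\infty$ and output an orbit $y$ of $K$ at $s=-\infty$. They stay in a compact set, are compact up to breaking, and satisfy
$$\mathcal A_K(y)=\mathcal A_F(x)-\iint|\partial_su|^2\,ds\,dt+\iint\beta'(s)\,(F-K)(t,u)\,ds\,dt.\tag{2}$$
After an arbitrarily small perturbation of the homotopy, counting rigid solutions gives a chain map $\Phi:CF(F)\to CF(K)$. The induced maps on cohomology are independent of choices and functorial.

**(F3) Small slopes.** Let $f$ be a Morse function on $\hat D$ equal to $r$ outside a compact set. For all small $\eta>0$ and suitable $J$, the complex $CF(\eta f)$ is the Morse cochain complex of $f$. This identifies $HF(F)$ with $H^*(D)$ for all slopes below $T_0$, compatibly with continuation. For any $F$, let $1_F\in HF(F)$ be the continuation image of $1\in H^*(D)$.

**(F4) The unit.** $SH^*(D)=\varinjlim HF(F)$ is a unital ring, whose unit is the common image of the classes $1_F$.

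Define
$$\sigma=\inf\{\operatorname{slope}F:\ 1_F=0\}\in[T_0,\infty].$$
Then $1_F\neq0$ for slopes below $\sigma$ and, by (F2), $1_F=0$ for slopes above $\sigma$. A unital ring vanishes exactly when its unit does, so (F4) gives
$$SH^*(D)\ne0\iff\sigma=\infty.\tag{3}$$
This is our only use of products.

### The spectral invariant at every slope

For nondegenerate admissible $F$, put
$$c(F)=\inf\{a:\ 1_F\text{ is represented by a cocycle in }CF^{<a}(F)\}.$$
This equals $-\infty$ exactly when $1_F=0$. Continuation preserves units, so (2) gives
$$c(K)\le c(F)+\sup(F-K)\qquad\text{whenever }\operatorname{slope}F\le\operatorname{slope}K.\tag{4}$$
At a fixed slope, $c$ is therefore either identically $-\infty$, or finite and 1-Lipschitz in the $C^0$ norm. It thus extends to degenerate admissible Hamiltonians, and (4) still holds.

A nonzero class can only be represented by a nonzero cocycle. Hence
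$$\min_{x\text{ orbit}}\mathcal A_K(x)\le c(K)\le\max_{x\text{ orbit}}\mathcal A_K(x)\qquad\text{if }\operatorname{slope}K<\sigma.\tag{5}$$
For degenerate $K$, this follows by perturbing and passing to the limit.

In the situation of (F3), every Morse cocycle representing $1$ contains all local minima of $f$. A global minimum has the largest action of any generator, so
$$c(\eta f)=-\eta\min f\qquad\text{for all small }\eta>0.\tag{6}$$

Finally, fix $\varepsilon\in(0,T_0)$ and a smooth convex function $h$ that vanishes on $[0,1]$ and has slope $\varepsilon$ for large $r$. Then $0\le h(r)\le\varepsilon\max(0,r-1)$. For $H\in C_c^\infty(S^1\times\operatorname{int}D)$, the invariant in Theorems 1 and 2 is by definition
$$c(1,H)=c(\hat H),\qquad \hat H=H+h(r).$$

## 3. A locality lemma

Raising a Hamiltonian can only lower $c$. The lemma says that if the change involves only orbits of action at most $a$, then a value of $c$ above $a$ does not move.

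**Lemma 3.** *Let $F\le K$ be admissible Hamiltonians that agree outside a closed set $Z\subset\hat D$. Suppose that every orbit of $F$ or of $K$ that meets $Z$ has action at most $a$. Then*
$$c(F)\le\max\{a,c(K)\}.$$

*Proof.* Fix $b>\max\{a,c(K)\}$. We show that $c(F)\le b$.

Add the same small generic perturbation to $F$ and $K$. This leaves $K-F$ unchanged and moves $c(F)$ arbitrarily little. So we may assume that $F$ and $K$ are nondegenerate, that $c(K)<b$, and that all their orbits meeting $Z$ have action $<b$. The quotient complexes
$$Q_F=CF(F)/CF^{<b}(F),\qquad Q_K=CF(K)/CF^{<b}(K)$$
then have the same generators, with the same actions, and $F=K$ near each generator.

Since $F\le K$, equation (2) shows that every continuation trajectory, broken or not, strictly lowers action unless it is a stationary cylinder $u(s,t)=x(t)$. If $x$ is a generator of $Q_F$, the stationary cylinder over $x$ is a solution. Its linearized operator is independent of $s$ and $x$ is nondegenerate, so the operator is invertible [Sa, Lemma 2.4]. This cylinder therefore counts once. By compactness and the implicit function theorem, the small perturbation in (F2) does not change these counts.

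Thus $\Phi$ induces a chain map $Q_F\to Q_K$ of the form
$$x\longmapsto x+(\text{generators of smaller action}).$$
This is an isomorphism of complexes.

Since $c(K)<b$, the class $1_K=\Phi_*1_F$ has zero image in $H(Q_K)$. Hence $1_F$ has zero image in $H(Q_F)$. By the long exact sequence, $1_F$ is represented in $CF^{<b}(F)$, so $c(F)\le b$. ∎

## 4. Proof of Theorems 1 and 2

For $\tau\in(0,\infty)\setminus\mathcal S$ and $\rho>0$, let $k_{\tau,\rho}$ be a smooth convex function equal to $\tau\max(0,r-\rho)$ outside a small neighbourhood of $r=\rho$. Convexity gives
$$k_{\tau,\rho}(r)\ge\tau\max(0,r-\rho).$$
For $k=k_{\tau,\rho}$, the expression (1) has derivative $rk''\ge0$ and runs from $0$ to $\tau\rho$. So
$$\text{all orbits of }k_{\tau,\rho}(r)\text{ have action in }[0,\tau\rho].\tag{7}$$

### Proof of (a)

Increasing $\tau$ if necessary, assume $\varepsilon<\tau<\sigma$ and $\tau\notin\mathcal S$. On $\partial D$ the hypothesis reads $A\le\tau$. Hence $h(r)\le\tau(r-1)\le\tau r-A$ for $r\ge1$. For every $\rho>0$ we therefore have, on all of $\hat D$,
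$$\hat H\le\tau r-A\le k_{\tau,\rho}(r)+\tau\rho-A .$$
By (5) and (7), and then by (4),
$$0\le c(k_{\tau,\rho})\le c(\hat H)+\tau\rho-A.$$
Let $\rho\to0$. ∎

### Proof of (b)

Assume $\sigma<\infty$ and take $\tau>\sigma$ with $\tau\notin\mathcal S$. Choose $\delta\in(0,1)$ so that $H$ vanishes on $Z=\{r\ge1-\delta\}$. Choose $k_{\tau,1}$ to vanish for $r\le1-\delta$, and put
$$F=\hat H,\qquad K=H+k_{\tau,1}(r).$$
Since $\tau>\varepsilon$, we have $F\le K$, with equality outside $Z$.

The orbits of $F$ meeting $Z$ are constant and have action $0$, because $0\le h'<T_0$. Those of $K$ have action at most $\tau$, by (7). Also $c(K)=-\infty$, because $\tau>\sigma$. Lemma 3 gives $c(\hat H)\le\tau$. Let $\tau\downarrow\sigma$. ∎

### Proof of (c)

We place the unit at the bottom of a shallow well outside the support of $H$, and then raise the region inside the well above $H$.

Choose $\rho\in(0,1)$ so that $H$ is supported in $\{r<\rho\}$. Choose also:

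- a smooth nonincreasing function $g\ge0$, constant near $0$ and zero on $[\rho,\infty)$, with $g(r)\ge H$;
- a smooth function $V$ on $\hat D$ with $V=1$ on $\{r\le\rho\}$, $V=r$ on $\{r\ge1\}$, and $\min V=0$.

For small $\eta>0$ with $\eta+\varepsilon<T_0$, put
$$F=\eta V,\qquad K=\eta V+g(r)+h(r),\qquad Z=\{r\le\rho\}\cup\{r\ge1\}.$$
Then $F\le K$, with equality outside $Z$, and $\hat H\le K$.

On $\{r\ge1\}$, both $F$ and $K$ are radial with derivative in $(0,T_0)$, so no orbit meets this set. On $\{r\le\rho\}$, the orbits of $F$ have action $-\eta$, and those of $K$ have action $rg'-g-\eta\le-\eta$. Lemma 3 and (4) give
$$c(\eta V)\le\max\{-\eta,c(K)\}\le\max\{-\eta,c(\hat H)\}.$$

Fix a Morse function $f$, equal to $V$ outside a compact set, with $|f-V|\le\frac13$. By (4) and (6), for all small $\eta$,
$$c(\eta V)\ge-\eta\min f-\tfrac13\eta\ge-\tfrac23\eta .$$
The last two displays force $c(\hat H)\ge-\frac23\eta$. Let $\eta\to0$. ∎

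### The diameter

By (b), $\sup_Hc(1,H)\le\sigma$ and $\operatorname{diam}_\gamma(D)\le2\sigma$.

Conversely, let $0<A<\tau<\sigma$. Choose $H\le0$, compactly supported in $\operatorname{int}D$, with $H=-A$ on $\{r\le A/\tau\}$. Then $H\le\tau r-A$ on $D$. Applying (c) to $\varphi_H^{-1}$ and (a) to $H$ gives
$$\gamma(\varphi_H)\ge c(1,H)\ge A.$$
Letting $A\uparrow\sigma$ finishes the proof of Theorem 2. Theorem 1 follows by (3). ∎

## 5. The sharper statements

**Corollary 4** ([Ma, Lemma C and Theorem A2]). *Suppose $SH^*(D)\neq0$. Then every $H\in C_c^\infty(S^1\times\operatorname{int}D)$ satisfies*
$$-\max_{S^1\times\operatorname{Sk}(D)}H\ \le\ c(1,H)\ \le\ -\min H.\tag{8}$$
*In particular, $c(1,H)=A$ if $H\ge-A$ everywhere and $H=-A$ on the skeleton. Moreover, there is an isometric group embedding of $\mathbb R$ into $\operatorname{Ham}_c(D)$ with the metric $d_\gamma(\varphi,\psi)=\gamma(\varphi\psi^{-1})$.*

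*Proof.* Suppose $H<-A$ on $S^1\times\operatorname{Sk}(D)$. By compactness, $H\le-A$ on $\{r\le\delta\}$ for some $\delta>0$. So $H\le\tau r-A$ on $D$ for large $\tau$. Since $\sigma=\infty$, part (a) gives $c(1,H)\ge A$. This proves the first inequality in (8).

All orbits of $h(r)$ have action $0$, so $c(h(r))=0$ by (5). The second inequality is then (4) with $F=h(r)$ and $K=\hat H$.

Now fix an autonomous compactly supported $G$ with $-1\le G\le0$ and $G=-1$ on the skeleton. For $s\ge0$, (8) gives $c(1,sG)=s$, while (8) and (c) give $c(1,-sG)=0$. Hence $\gamma(\varphi_{sG})=|s|$ for all real $s$. The homomorphism $s\mapsto\varphi_{sG}$ is therefore isometric. ∎

**Remark** (not used above). Under the standard identification of Floer cohomology at slope $\tau$ with symplectic cohomology below action $\tau$, the number $\sigma$ is the capacity $c_{SH}(D)$ of [BK]. So Theorem 2 also shows that their inequality $\sup_Hc(1,H)\le c_{SH}(D)$ is always an equality.
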